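\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ev}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title[Invariant subspaces without the approximation property]{Translation invariant subspaces and restriction algebras without the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

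\begin{abstract}
Let $G$ be a non-compact locally compact abelian group and let $1 \leq p < \infty$, $p \neq 2$. We show that every closed subspace of $\ell^{p}$ is isomorphic to a complemented subspace of the closed span of the translates of one function in $L^{p}(G)$. We also show that every separable Banach space is isomorphic to a complemented subspace of a restriction algebra $A(E)$. As an application, we obtain principal closed ideals of $L^{1}(\R)$ and commutative semisimple amenable Banach algebras that fail the approximation property.
\end{abstract}

\maketitle

\section{Introduction}

The study of closed translation invariant subspaces of $L^{p}(G)$, for a locally compact abelian (LCA) group $G$, goes back to Wiener's Tauberian theorem. If $G$ is compact, such a subspace is spanned by characters, and convolution with trigonometric polynomials shows that it has the metric approximation property. If $G$ is not compact and $p \neq 2$, the situation is much more complicated. Spectral synthesis fails \cite{Malliavin, Schwartz}, closed ideals of $L^{1}(G)$ need not be finitely generated \cite{Atzmon}, and for $1 < p < 2$ the zeros of the Fourier transform do not decide whether the translates of a function span $L^{p}(\R)$ \cite{LO}. These results concern the position of an invariant subspace within $L^{p}(G)$. Less is known about its structure as a Banach space; see \cite{OSSZ} for spans of discrete systems of translates.

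In this article we answer the following two questions. Does every closed translation invariant subspace of $L^{p}(G)$ have the approximation property (in short: AP)? Does every restriction algebra $A(E)$, that is, every semisimple quotient of $L^{1}(G)$, have the AP? We do not know where they were first raised, but to our knowledge neither had been decided, even for $G = \Z$ or $G = \R$. They are of particular interest for amenable Banach algebras, where the AP of closed ideals was studied by Loy and Willis \cite{LW} and by Zhang \cite{Zhang}. Recall that amenable $C^{*}$-algebras are nuclear, and so always have the AP \cite{Runde}. The prominent Banach algebras known to fail it, such as $B(\ell^{2})$ \cite{SzBH} and, according to two recent preprints, $H^{\infty}$ \cite{Hinfty} and $C^{*}_{r}(\mathrm{SL}_{3}(\Z))$ \cite{SL3}, are not amenable.

Both answers are negative, as a consequence of two universality theorems. For $f$ in $L^{p}(G)$ or $C_{0}(G)$, we write $[f]$ for the closed linear span of all translates of $f$ in that space.

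\begin{theorem}
\label{t:Main}
Let $G$ be a non-compact LCA group, let $1 \leq p < \infty$, $p \neq 2$, and let $X$ be a closed subspace of $\ell^{p}$. Then, there are $f \in L^{p}(G)$ and bounded operators $J : \ell^{p} \to L^{p}(G)$ and $P : L^{p}(G) \to \ell^{p}$ such that
\[ PJ = \id_{\ell^{p}} , \qquad J(X) \subseteq [f] , \qquad P([f]) \subseteq X . \]
In particular, $X$ and $\ell^{p} / X$ are isomorphic to complemented subspaces of $[f]$ and $L^{p}(G) / [f]$, respectively. The same holds with $c_{0}$ and $C_{0}(G)$ in place of $\ell^{p}$ and $L^{p}(G)$.
\end{theorem}

\begin{theorem}
\label{t:AE}
Let $\Gamma$ be a non-discrete LCA group and let $Z$ be a separable Banach space. Then, there is a compact set $E \subseteq \Gamma$ such that $Z$ is isomorphic to a complemented subspace of $A(E)$.
\end{theorem}

The closest earlier result that we know of is Milne's theorem \cite{Milne} that every Banach space is complemented in a uniform algebra. There the algebra consists of analytic functions on the dual ball, and the projection takes their differential at the origin. Among restriction algebras, particular complemented subspaces were known. For instance, Varopoulos' tensor algebras \cite{Varopoulos} over the Cantor set contain a complemented copy of $\ell^{2}$ \cite{CPV}.

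Our projection is, up to a small perturbation, also a differential. We construct functions $u_{j}$ on the dual group which span a copy of $\ell^{p}$, $p < 2$, together with positive measures on certain joint level sets $\{ u_{j} = t_{j} \text{ for all } j \}$. The Fourier coefficients of these measures depend on $(t_{j})$ in an affine way, up to a quadratic error that does not grow with the number of variables. Two of the ingredients are classical. Differentiating measures carried by level sets is the mechanism behind the counterexamples to synthesis of Schwartz \cite{Schwartz} and Malliavin \cite{Malliavin}. Riesz products whose mass concentrates where a lacunary average has a prescribed size, with control on the $\ell^{q}$-norm of their coefficients, were used by Lev and Olevskii \cite{LO}, following Piatetski-Shapiro, Kaufman, and Kahane. We need more than concentration: in order to obtain a single generator, the $u_{j}$ have to be exactly constant near the supports of the measures.

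The text is organized as follows. Section \ref{sec:Prelim} fixes the notation and collects some elementary reductions. In Section \ref{sec:Riesz} we treat a single variable, by conditioning a Riesz product on a level set and applying a local limit argument. Infinitely many variables are put together in Section \ref{sec:Retraction}. Theorems \ref{t:Main} and \ref{t:AE} are proved in Section \ref{sec:Universality}.

Finally, Section \ref{sec:AP} contains three applications. Corollary \ref{c:AP} determines all $G$ and $p$ for which the invariant subspaces of $L^{p}(G)$ have the AP. Corollary \ref{c:Amenable} deals with amenable Banach algebras, and Corollary \ref{c:TIB} with translation invariant Banach spaces of tempered distributions.

\section{Preliminaries}
\label{sec:Prelim}

We discuss here the spaces of Fourier series in which we work, retracts of pairs of Banach spaces, and the choice of independent frequencies. Scalars are complex unless stated otherwise. In Sections \ref{sec:Prelim}--\ref{sec:Retraction} and in Subsection \ref{ss:Discrete} we fix
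\[ 1 \leq p < 2 < q \leq \infty , \qquad 1/p + 1/q = 1 . \]

\subsection{Spaces of Fourier series}

For an LCA group $\Gamma$, let $A(\Gamma)$ be the algebra of Fourier transforms of integrable functions on the dual group. If $E \subseteq \Gamma$ is closed, $I(E)$ is the ideal of those elements that vanish on $E$, and $A(E) = A(\Gamma) / I(E)$.

Suppose that $\Gamma$ is compact, with normalized Haar measure and with dual group $H$. For $1 \leq r \leq \infty$, we denote by $A^{r}(\Gamma)$ the space of formal Fourier series $F$ on $\Gamma$ such that
\[ \norm{F}_{r} := \norm{\widehat{F}}_{\ell^{r}(H)} < \infty , \]
and by $A^{\infty}_{0}(\Gamma)$ the space of those with $\widehat{F} \in c_{0}(H)$. We stress that, for a function or measure on a compact group, $\norm{\cdot}_{r}$ always refers to its \emph{Fourier coefficients}. Thus $A^{1}(\Gamma) = A(\Gamma)$ and $A^{2}(\Gamma) = L^{2}(\Gamma)$. Translations on $H$ correspond to multiplications by characters, so that $[F]$ is stable under multiplication by $A(\Gamma)$. We put $\E F = \widehat{F}(0)$ and identify the dual of $A^{p}(\Gamma)$ with $A^{q}(\Gamma)$ by means of
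\[ \ev{F}{\Phi} = \sum_{h \in H} \widehat{F}(h) \widehat{\Phi}(-h) . \]
This equals $\int F \, d\Phi$ if $F \in A(\Gamma)$ and $\Phi$ is a measure. We have $\norm{F}_{q} \leq \norm{F}_{2}$ and, by H\"{o}lder's inequality,
\begin{equation}
\label{eq:Holder}
\norm{F}_{p} \leq \norm{F}_{1}^{1 - 2/q} \norm{F}_{2}^{2/q} , \qquad \norm{F}_{q} \leq \norm{F}_{\infty}^{1 - 2/q} \norm{F}_{2}^{2/q} .
\end{equation}

We will use the following standard facts \cite{Rudin}. Given two disjoint closed subsets of $\Gamma$, some element of $A(\Gamma)$ equals $1$ on the first and $0$ on the second. If $f, F \in A(\Gamma)$ and $f$ has no zeros on $\supp F$, then $F \in f \cdot A(\Gamma)$ (Wiener's lemma). A closed ideal with zero set $E$ contains every $F \in A(\Gamma)$ that vanishes near $E$.

\subsection{Retracts and biorthogonal systems}

Let $Y_{0}$ and $Y$ be closed subspaces of Banach spaces $B_{0}$ and $B$, respectively. We write
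\[ (B_{0}, Y_{0}) \prec (B, Y) \]
if there are bounded operators $J : B_{0} \to B$ and $P : B \to B_{0}$ with $PJ = \id$, $J(Y_{0}) \subseteq Y$, and $P(Y) \subseteq Y_{0}$. This relation is transitive. It implies that $Y_{0}$ and $B_{0} / Y_{0}$ are isomorphic to complemented subspaces of $Y$ and $B / Y$.

We need Markushevich's theorem in the following form \cite[Chapter 1]{HMVZ}. Suppose that $(x_{j})$ spans a dense subspace of an infinite-dimensional real Banach space and that a sequence of continuous functionals $(x^{*}_{k})$ separates its points. Then, there is a biorthogonal system $(y_{n}, y^{*}_{n})_{n \geq 1}$ such that $(y_{n})$ has the same linear span as $(x_{j})$, and $(y_{n}^{*})$ has the same linear span as $(x_{k}^{*})$.

\begin{lemma}
\label{l:Reduction}
Let $B$ be $c_{0}$ or $\ell^{r}$, $1 \leq r < \infty$, and let $X \subseteq B$ be a closed subspace. Then, $(B, X) \prec (B, N)$ for some subspace $N$ of infinite dimension and codimension that is the closed span of a sequence of finitely supported real vectors.
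\end{lemma}

\begin{proof}
Let $X^{c}$ consist of the complex conjugates of the elements of $X$. The automorphism $(x, y) \mapsto (x + y, i(x - y))$ of $B \oplus B$ maps $X \oplus X^{c}$ onto a subspace that is invariant under conjugation. Taking the direct sum with the pairs $(B, B)$ and $(B, \{0\})$, we may therefore assume that $X$ is invariant under conjugation and has infinite dimension and codimension.

By the theorems of Markushevich and Hahn--Banach, there is a real biorthogonal system $(a_{k}, a_{k}^{*})$ in $B \times B^{*}$ such that the $a_{k}$ span a dense subspace of $X$. Choose finitely supported real vectors $b_{k}$ with $\sum_{k} \norm{a_{k}^{*}} \norm{b_{k} - a_{k}} < 1$. Then $x \mapsto x + \sum_{k} a_{k}^{*}(x) (b_{k} - a_{k})$ is an automorphism of $B$, and it maps $X$ onto the closed span of the $b_{k}$.
\end{proof}

\begin{definition}
A biorthogonal system $(z_{n}, \phi_{n})_{n \geq 1}$ in $\ell^{p} \times \ell^{q}$ is called \emph{admissible} if its members are real, $\norm{\phi_{n}}_{\ell^{q}} = 1$ for all $n$, and for each $j$ there are only finitely many $n$ with $\phi_{n}(j) \neq 0$.
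\end{definition}

\begin{lemma}
\label{l:Admissible}
Let $(\psi_{k})$ be a sequence of real elements of $\ell^{q}$ with infinite-dimensional linear span. Then, there is an admissible system $(z_{n}, \phi_{n})$ such that $(\phi_{n})$ and $(\psi_{k})$ have the same linear span.
\end{lemma}

\begin{proof}
Consider the quotient of real $\ell^{p}$ by $\bigcap_{k} \ker \psi_{k}$. Apply Markushevich's theorem to the classes of the unit vectors $e_{j}$ and the functionals $\psi_{k}$. Rescale the resulting system and lift its vectors to $\ell^{p}$. The class of $e_{j}$ is a finite linear combination of the classes of the $z_{n}$, so $\phi_{n}(j) = 0$ for all large $n$.
\end{proof}

\subsection{Independent frequencies}

By a \emph{model group} we mean either the circle $\T$ or a finite abelian group with at least four elements. The next lemma is a version of the usual choice of lacunary frequencies.

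\begin{lemma}
\label{l:Independence}
Let $\Gamma$ be an infinite compact abelian group with dual $H$. There is a model group $\Delta$ with the following property. Let $m \geq 1$ and $\eta > 0$, and let $\mathcal{F} \subset A(\Gamma)$, $\mathcal{G} \subset A(\Delta^{m})$, and $\Lambda' \subset H$ be finite, where $\E g = 0$ for all $g \in \mathcal{G}$. Then, there are a continuous homomorphism $\pi : \Gamma \to \Delta^{m}$ and a finite symmetric set $\Lambda \subset H \setminus \Lambda'$ such that every product $F = f \cdot (g \circ \pi)$, with $f \in \mathcal{F}$ and $g \in \mathcal{G}$, satisfies
\[ \sum_{h \notin \Lambda} |\widehat{F}(h)| \leq \eta \qquad \text{and} \qquad \norm{F}_{r} \leq \norm{f}_{r} \norm{g}_{r} + \eta , \quad 1 \leq r \leq \infty . \]
\end{lemma}

\begin{proof}
We first choose $\Delta$ such that, for all finite sets $L \subset \widehat{\Delta}^{m} \setminus \{0\}$ and $L' \subset H$, some homomorphism $\lambda : \widehat{\Delta}^{m} \to H$ satisfies $\lambda(L) \cap L' = \emptyset$.

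If $H$ is not of bounded order, take $\Delta = \T$. Let $\lambda_{0} : \Z^{m} \to \Z$ be a homomorphism without zeros on $L$, and let $n = \max_{L} |\lambda_{0}|$. There is $h \in H$ with $kh \notin L'$ for $0 < |k| \leq n$. Indeed, take a large multiple of an element of infinite order or, if $H$ is a torsion group, an element whose order exceeds $n$ times the order of the subgroup generated by $L'$. Then put $\lambda = \lambda_{0}(\cdot) h$.

If $H$ is of bounded order, it is a direct sum of cyclic groups, and so contains an infinite direct sum of copies of some group $C$ of prime order. Take $\Delta = C^{2}$. Then $H$ contains infinitely many copies of $\widehat{\Delta}^{m}$ with pairwise trivial intersections, and one of them misses $L' \setminus \{0\}$.

We now verify the stated property. Since $\norm{f \cdot (g \circ \pi)}_{1} \leq \norm{f}_{1} \norm{g}_{1}$ for every $\pi$, we may truncate all Fourier series and prove the assertion for trigonometric polynomials with $\eta = 0$. Let $D \subset H$ be a finite symmetric set containing $\Lambda'$ and the spectra of all $f$. Let $D' \subset \widehat{\Delta}^{m} \setminus \{0\}$ be a finite symmetric set containing the spectra of all $g$. Take $\lambda$ as above for $L = (D' \cup (D' + D')) \setminus \{0\}$ and $L' = D + D$, and let $\pi$ be its dual homomorphism. The map $(h, k) \mapsto h + \lambda(k)$ is injective on $D \times D'$, so that $\norm{F}_{r} = \norm{f}_{r} \norm{g}_{r}$. Its range $\Lambda$ is symmetric, misses $D$, and contains the spectrum of $F$.
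\end{proof}

\section{Riesz products conditioned on a level set}
\label{sec:Riesz}

Throughout this section $\Delta$ is a fixed model group. Our goal is to find a function $u$, together with probability densities on finitely many of its level sets that depend on the level in a nearly affine way. We start from a step function that coincides, outside a very small set, with an element of $A(\Delta)$ of bounded norm.

\begin{lemma}
\label{l:Step}
There are constants $C_{0}, \nu_{0} > 0$ and, for every integer $m \geq 2$, an integer $1 \leq R \leq m^{4}$ and Borel functions $\xi, \zeta : \Delta \to [-1, 1]$ with $\E \xi = \E \zeta = 0$ such that:
\begin{itemize}
\item[$(a)$] the values of $\xi$ lie in one coset of $R^{-1} \Z$, and $\E \xi^{2} \geq \nu_{0}$;
\item[$(b)$] $\zeta \in A(\Delta)$, $\norm{\zeta}_{1} \leq C_{0}$, and $\zeta = \xi$ on an open set $\Omega$ whose complement has measure at most $2 m^{4} e^{-m^{2}}$;
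\item[$(c)$] for every $s_{0} \in (0, 1]$ there is $\vartheta < 1$, independent of $m$, such that $\norm{e^{is\xi}}_{\infty} \leq \vartheta$ for $s_{0} \leq |s| \leq \pi R$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\Delta$ is finite, take $R = 1$, $\Omega = \Delta$, and $\xi = \zeta = 1_{\{0\}} - |\Delta|^{-1}$. The zeroth coefficient of $e^{is\xi}$ has modulus $|1 + (e^{is} - 1) / |\Delta||$, which is less than $1$ for $0 < |s| \leq \pi$. The others have modulus at most $2 / |\Delta| \leq 1/2$. This proves $(c)$, while $(a)$ and $(b)$ are clear.

Now let $\Delta = \R / 2\Z$, with characters $e^{i \pi n x}$. Put $R = m^{4}$, $\gamma = e^{-m^{2}}$, and
\[ \sigma(x) = \frac{1}{R} \sum_{k = 1}^{R - 1} 1_{\{|x| \geq k / R\}} , \qquad |x| \leq 1 . \]
We define
\[ \xi = \sigma - \E \sigma , \qquad \zeta(x) = \frac{1}{2 \gamma} \int_{-\gamma}^{\gamma} \xi(x + y) \, dy , \qquad \Omega = \{ x : \dist(x, R^{-1} \Z) > \gamma \} . \]
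The function $\sigma$ is uniformly distributed on $\{0, 1/R, \ldots, (R - 1)/R\}$. Its variance is $(1 - R^{-2}) / 12$, which gives $(a)$.

In $(b)$, only the bound on $\norm{\zeta}_{1}$ needs proof. For $n \neq 0$,
\[ \widehat{\sigma}(n) = - \frac{1}{\pi n R} \sum_{k = 1}^{R - 1} \sin \frac{\pi n k}{R} . \]
The sum vanishes for even $n$ and equals $\cot(\pi n / 2R)$ for odd $n$. Hence, for odd $n$,
\[ |\widehat{\zeta}(n)| \leq \frac{\min(1, (\gamma |n|)^{-1})}{|n| \dist(n, 2R\Z)} . \]
Summing over the blocks $|n - 2Rl| \leq R$, $l \in \Z$, we find, with absolute constants,
\[ \norm{\zeta}_{1} \leq C + C \frac{\log R}{R} \sum_{l \geq 1} \frac{\min(1, (\gamma l)^{-1})}{l} \leq C + C' \frac{m^{2} \log R}{R} \leq C_{0} . \]

It remains to check $(c)$. As $e^{is\xi}$ is even and unimodular, Parseval's identity shows that its coefficients at $n \neq 0$ have modulus at most $1 / \sqrt{2}$. The zeroth one has modulus $|\sin(s/2)| / (R |\sin(s / 2R)|)$. For $2\pi \leq |s| \leq \pi R$ this is at most $\pi / |s| \leq 1/2$. For $s_{0} \leq |s| \leq 2\pi$ we have $R |\sin(s / 2R)| \geq 2 |\sin(s/4)|$, so it is at most $\cos(s_{0} / 4)$.
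\end{proof}

We come to the main estimate. It is essential that the constants $t_{0}$ and $K$ depend neither on the set of levels nor on the accuracy.

\begin{proposition}
\label{p:Block}
There are $t_{0} \in (0, 1]$ and $K \geq 1$, depending only on $p$ and $\Delta$, with the following property. For every non-empty finite set $\mathcal{T} \subset [-t_{0}, t_{0}]$ and every $\eta > 0$, there are $m \geq 1$ and real functions $u, v, \rho_{t} \in A(\Delta^{m})$, $t \in \mathcal{T}$, such that:
\begin{itemize}
\item[$(i)$] $\norm{u}_{p} \leq K$, $\norm{v}_{q} \leq K$, $|\E u| \leq \eta$, $\E v = 0$, and $|\E(uv) - 1| \leq \eta$;
\item[$(ii)$] $\rho_{t} \geq 0$, $\E \rho_{t} = 1$, and $\norm{\rho_{t} - 1 - tv}_{q} \leq K t^{2} + \eta$;
\item[$(iii)$] $u = t$ on a neighborhood of $\supp \rho_{t}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $m \geq 4$, take $R, \xi, \zeta, \Omega$ from Lemma \ref{l:Step}, and put $\nu = \E \xi^{2}$. The letters $C$ and $\kappa$ denote positive constants depending only on $p$ and $\Delta$. The symbol $o(1)$ refers to $m \to \infty$ with $\mathcal{T}$ fixed.

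\emph{Step 1: one factor.} For real $b$ and $s$ with $|b| \leq 1/2$, write
\[ e^{is\xi} (1 + b \xi) = \alpha(s) + \beta_{s} , \qquad \theta(s) = \norm{e^{is\xi} (1 + b \xi)}_{q} , \]
where $\alpha(s)$ is a constant and $\E \beta_{s} = 0$. Then $\alpha$ is the characteristic function of $\xi$ with respect to the probability density $1 + b\xi \geq 1/2$. For this density, $\xi$ has mean $b \nu$ and variance $\nu_{b} \in [\nu_{0} / 2, 1]$. Thus, with an absolute implied constant,
\begin{equation}
\label{eq:Taylor}
e^{-isb\nu} \alpha(s) = 1 - \nu_{b} s^{2} / 2 + O(|s|^{3}) .
\end{equation}
The function $\beta_{s} - b\xi$ is obtained from $(e^{is\xi} - 1)(1 + b\xi)$ by subtracting its mean, so its $L^{2}$-norm is at most $2|s|$. Since also $|\alpha(s) - 1| \leq |s|$, we get
\begin{equation}
\label{eq:Beta}
\norm{\beta_{s}}_{q} \leq |b| + 2|s| , \qquad \norm{\beta_{s} - \alpha(s) b \xi}_{q} \leq 3 |s| .
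\end{equation}

Fix $s_{0} \in (0, 1/8]$ such that $|\alpha(s)| \leq 1 - \nu_{0} s^{2} / 8$ for $|s| \leq s_{0}$. If $q = \infty$, then $\theta(s) = \max(|\alpha(s)|, \norm{\beta_{s}}_{\infty})$ obeys the same bound. If $q < \infty$, we use that $q > 2$ and decrease $s_{0}$ to obtain
\[ \theta(s)^{q} = |\alpha(s)|^{q} + \norm{\beta_{s}}_{q}^{q} \leq 1 - \nu_{0} s^{2} / 16 + (2|b|)^{q} , \qquad |s| \leq s_{0} . \]
For $s_{0} \leq |s| \leq \pi R$, Lemma \ref{l:Step}$(c)$ and \eqref{eq:Holder} give $\theta(s) \leq \vartheta^{1 - 2/q} + |b|$.

Choose $b_{0} \in (0, 1/2]$ with $\vartheta^{1 - 2/q} + b_{0} < 1$ and put $t_{0} = b_{0} \nu_{0}$. From now on $t \in \mathcal{T}$ and
\[ b = t m^{-1/q} / \nu . \]
Then $|b| \leq b_{0} m^{-1/q}$. In particular, $m (2|b|)^{q} \leq 1$ if $q < \infty$. As $|\alpha| \leq \min(1, \theta)$, the preceding estimates yield
\begin{equation}
\label{eq:Gauss}
|\alpha(s)|^{m} \leq |\alpha(s)|^{m - 1} \leq \theta(s)^{m - 2} \leq C e^{-\kappa m \min(s^{2}, 1)} , \qquad |s| \leq \pi R .
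\end{equation}

\emph{Step 2: conditioning.} Put $S(x) = \sum_{k = 1}^{m} \xi(x_{k})$ for $x \in \Delta^{m}$. Its values lie in a coset of $R^{-1} \Z$. Choose $y$ in that coset with $|y - m b \nu| \leq 1$, and note that $m b \nu = t m^{1/p}$. Consider
\begin{align*}
\Phi(x) &= 2 \pi R \cdot 1_{\{S = y\}}(x) \prod_{k = 1}^{m} (1 + b \xi(x_{k})) \\
&= \int_{-\pi R}^{\pi R} e^{-isy} \prod_{k = 1}^{m} (\alpha(s) + \beta_{s}(x_{k})) \, ds .
\end{align*}
We have $\E \Phi = \int_{-\pi R}^{\pi R} e^{-isy} \alpha(s)^{m} ds$. The contribution of $|s| \geq 1$ is exponentially small, by \eqref{eq:Gauss} and $R \leq m^{4}$. In the remaining integral we substitute $s = \tau / \sqrt{m}$. By \eqref{eq:Taylor}, \eqref{eq:Gauss}, and dominated convergence,
\begin{equation}
\label{eq:LLT}
\sqrt{m} \, \E \Phi = \int_{\R} e^{-\nu_{b} \tau^{2} / 2} d\tau + o(1) \geq 1
\end{equation}
for all large $m$.

Next, we expand
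\begin{multline*}
\prod_{k = 1}^{m} (\alpha(s) + \beta_{s}(x_{k})) - \alpha(s)^{m} (1 + bS(x)) \\
= \alpha(s)^{m - 1} \sum_{k = 1}^{m} (\beta_{s} - \alpha(s) b \xi)(x_{k}) + \sum_{|I| \geq 2} \alpha(s)^{m - |I|} \prod_{k \in I} \beta_{s}(x_{k}) ,
\end{multline*}
where $I$ runs over subsets of $\{1, \ldots, m\}$. The summands on the right have pairwise disjoint spectra. By \eqref{eq:Beta}, the first term has norm at most $3 m^{1/q} |s| \theta(s)^{m - 2}$ in $A^{q}(\Delta^{m})$. The second has norm at most $m^{2/q} \norm{\beta_{s}}_{q}^{2} \theta(s)^{m - 2}$. This is immediate for $q = \infty$, and follows from $\binom{m}{l} \leq m^{2} \binom{m - 2}{l - 2}$ and the binomial theorem for $q < \infty$. Using \eqref{eq:Beta} and \eqref{eq:Gauss}, we obtain
\begin{align*}
\norm{\Phi - (\E \Phi)(1 + bS)}_{q} &\leq C \int_{-\pi R}^{\pi R} \big( t^{2} + m^{1/q} |s| + m^{2/q} s^{2} \big) e^{-\kappa m \min(s^{2}, 1)} ds \\
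&\leq m^{-1/2} (C t^{2} + o(1)) ,
\end{align*}
where we used $q > 2$ once more. By \eqref{eq:LLT}, the probability density $\Psi = \Phi / \E \Phi$ satisfies
\begin{equation}
\label{eq:Psi}
\norm{\Psi - 1 - bS}_{q} \leq C t^{2} + o(1) , \qquad 0 \leq \Psi \leq 2 \pi m^{5} 2^{m} .
\end{equation}
Since $\norm{bS}_{q} = |b| m^{1/q} \norm{\xi}_{q} \leq 1$, the norms $\norm{\Psi}_{q}$ are bounded as $m \to \infty$.

\emph{Step 3: smoothing.} Put
\[ \widetilde{S}(x) = \sum_{k = 1}^{m} \zeta(x_{k}) , \qquad u_{0} = m^{-1/p} \widetilde{S} , \qquad v = m^{-1/q} \widetilde{S} / \nu . \]
Both $u_{0}$ and $v$ have mean zero, and
\begin{equation}
\label{eq:uv}
\norm{u_{0}}_{p} = \norm{\zeta}_{p} \leq C_{0} , \qquad \norm{v}_{q} \leq 1 / \nu_{0} , \qquad \E(u_{0} v) = \E \zeta^{2} / \nu = 1 + o(1) .
\end{equation}
The complement of $\Omega^{m}$ has measure at most $2 m^{5} e^{-m^{2}}$. Hence $\norm{bS - tv}_{2} = o(1)$ and, by the pointwise bound in \eqref{eq:Psi}, $\norm{\Psi - \Psi 1_{\Omega^{m}}}_{2} = o(1)$.

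On $\Omega^{m}$ the function $S = \widetilde{S}$ is continuous and takes its values in a discrete set. Therefore $O_{t} = \{ x \in \Omega^{m} : S(x) = y \}$ is open. The function $\Psi 1_{\Omega^{m}}$ vanishes outside $O_{t}$, so it may be approximated in $L^{2}$ by non-negative elements of $A(\Delta^{m})$ with compact support in $O_{t}$. Take such an approximation with error $o(1)$ and divide it by its mean, which is $1 + o(1)$. We obtain a probability density $\rho_{t} \in A(\Delta^{m})$ such that
\begin{equation}
\label{eq:rho}
\supp \rho_{t} \subseteq O_{t} , \qquad \norm{\rho_{t} - 1 - tv}_{q} \leq C t^{2} + o(1) .
\end{equation}

\emph{Step 4: adjusting the levels.} On $O_{t}$ the function $u_{0}$ has the constant value $t' = m^{-1/p} y = t + o(1)$. For large $m$, let $L_{m}$ be the real polynomial of degree less than $|\mathcal{T}|$ with $L_{m}(t') = t - t'$ for all $t \in \mathcal{T}$. Its coefficients tend to zero. The function $u = u_{0} + L_{m}(u_{0})$ satisfies $(iii)$.

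For fixed $k$, we have $\norm{u_{0}^{k}}_{1} \leq (C_{0} m^{1/q})^{k}$. Moreover, $\widetilde{S}$ is a sum of $m$ independent variables of mean zero that are bounded by $1$. Thus $\E \widetilde{S}^{2k} = O(m^{k})$, that is, $\norm{u_{0}^{k}}_{2} = O(m^{k(1/q - 1/2)})$. Since
\[ \frac{1}{q} \Big( 1 - \frac{2}{q} \Big) + \Big( \frac{1}{q} - \frac{1}{2} \Big) \frac{2}{q} = 0 , \]
it follows from \eqref{eq:Holder} that $\norm{u_{0}^{k}}_{p}$ stays bounded as $m \to \infty$. Consequently, $\norm{u - u_{0}}_{p} = o(1)$. For large $m$, the assertions $(i)$ and $(ii)$ now follow from \eqref{eq:uv} and \eqref{eq:rho}.
\end{proof}

\section{The retraction onto $\ell^{p}$}
\label{sec:Retraction}

We now multiply independent copies of the densities from Proposition \ref{p:Block}, one for each coordinate of $\ell^{p}$. In this section $\Gamma$ is an infinite compact abelian group with dual $H$.

\begin{proposition}
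\label{p:Retraction}
Let $(z_{n}, \phi_{n})_{n \geq 1}$ be an admissible system. There are bounded operators $J : \ell^{p} \to A^{p}(\Gamma)$ and $P : A^{p}(\Gamma) \to \ell^{p}$, numbers $\varepsilon_{n} > 0$, $n \geq 1$, and positive measures $\mu_{n}$ on $\Gamma$ with $\norm{\mu_{n}}_{q} \leq 2$, $n \geq 0$, such that, writing
\[ u_{j} = J e_{j} , \qquad t_{0j} = 0 , \qquad t_{nj} = \varepsilon_{n} \phi_{n}(j) , \qquad E = \overline{\bigcup_{n \geq 0} \supp \mu_{n}} , \]
the following holds:
\begin{itemize}
\item[$(i)$] $PJ = \id$, and $P^{*} \phi_{n}$ is a scalar multiple of $\mu_{n} - \mu_{0}$ for every $n \geq 1$;
\item[$(ii)$] $u_{j} \in A(\Gamma)$, and $u_{j} = t_{nj}$ on $\supp \mu_{n}$ for all $j \geq 1$ and $n \geq 0$;
\item[$(iii)$] each $u_{j}$ is locally constant on a neighborhood of $E$;
\item[$(iv)$] if $p = 1$ and all $\phi_{n}$ belong to $c_{0}$, then all $\mu_{n}$ belong to $A_{0}^{\infty}(\Gamma)$, and we have $P^{*}(c_{0}) \subseteq A^{\infty}_{0}(\Gamma)$ and $J^{*}(A^{\infty}_{0}(\Gamma)) \subseteq c_{0}$.
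\end{itemize}
\end{proposition}

\begin{proof}
Take $\Delta$ from Lemma \ref{l:Independence}, and $t_{0}$ and $K$ from Proposition \ref{p:Block}. Put $\delta = (100 K^{3})^{-1}$ and choose the $\varepsilon_{n}$ such that
\[ \varepsilon_{n} \leq \min(t_{0}, (8K)^{-1}) , \qquad \sum_{n \geq 1} \varepsilon_{n} \norm{z_{n}}_{\ell^{p}} \leq \delta . \]
Let $j_{n}$ be the first index $j$ with $\phi_{n}(j) \neq 0$. By admissibility, $j_{n} \to \infty$ and each set $\mathcal{T}_{j} = \{ t_{nj} : n \geq 0 \}$ is finite. We may thus choose $0 < \eta_{j} \leq 2^{-j} \delta$ with $\eta_{j} \leq 2^{-j} \varepsilon_{n}^{2}$ whenever $j \geq j_{n}$. Then
\begin{equation}
\label{eq:eta}
\sum_{j \geq 1} \eta_{j} \leq \delta , \qquad \sum_{j \geq j_{n}} \eta_{j} \leq \varepsilon_{n}^{2} .
\end{equation}

\emph{Step 1: the products.} Let $U_{j}, V_{j}, \rho_{j, t} \in A(\Delta^{m_{j}})$ be the functions given by Proposition \ref{p:Block} for $\mathcal{T}_{j}$ and $\eta_{j}$, and put $Q_{j, t} = \rho_{j, t} - 1 - t V_{j}$. Starting with $M_{n, 0} = 1$ and $\Lambda_{0} = \{0\}$, we recursively choose homomorphisms $\pi_{j} : \Gamma \to \Delta^{m_{j}}$ and pairwise disjoint finite symmetric sets $\Lambda_{j} \subset H$, and we define
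\[ M_{n, j} = M_{n, j - 1} \cdot (\rho_{j, t_{nj}} \circ \pi_{j}) , \qquad u_{j} = U_{j} \circ \pi_{j} , \qquad w_{j} = M_{0, j - 1} \cdot (V_{j} \circ \pi_{j}) . \]
At stage $j$, we obtain $\pi_{j}$ and $\Lambda_{j}$ from Lemma \ref{l:Independence}, applied with $\eta = \eta_{j}$, $\Lambda' = \Lambda_{0} \cup \cdots \cup \Lambda_{j - 1}$, and
\begin{align*}
\mathcal{F} &= \{ 1 , \ M_{n, j - 1} , \ M_{n, j - 1} - M_{0, j - 1} : n \geq 0 \} , \\
\mathcal{G} &= \{ U_{j} - \E U_{j} , \ V_{j} , \ U_{j} V_{j} - \E(U_{j} V_{j}) , \ \rho_{j, t} - 1 , \ Q_{j, t} : t \in \mathcal{T}_{j} \} .
\end{align*}
The family $\mathcal{F}$ is finite because $M_{n, i} = M_{0, i}$ for $i < j_{n}$.

We call a sequence $(F_{j})$ in $A(\Gamma)$ \emph{$c$-adapted} if $\sum_{h \notin \Lambda_{j}} |\widehat{F}_{j}(h)| \leq c \eta_{j}$ for all $j$. As the $\Lambda_{j}$ are disjoint, we then have, for finitely supported $(a_{j})$ and $1 \leq r \leq \infty$,
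\begin{equation}
\label{eq:Adapted}
\Big\| \sum_{j} a_{j} F_{j} \Big\|_{r} \leq \big\| ( a_{j} \norm{F_{j}}_{r} )_{j} \big\|_{\ell^{r}} + c \sum_{j} |a_{j}| \eta_{j} .
\end{equation}
By construction, $(u_{j})$ is $2$-adapted, while $(w_{j})$ and the sequences of increments $D_{n, j} = M_{n, j} - M_{n, j - 1}$ are $1$-adapted. Since $0 \notin \Lambda_{j}$ for $j \geq 1$, this gives in particular
\begin{equation}
\label{eq:Mass}
|\E M_{n, j} - 1| \leq \delta .
\end{equation}

\emph{Step 2: first order estimates.} We have $\norm{\rho_{k, t} - 1}_{q} \leq 2K|t| + \eta_{k}$. If $\norm{M_{n, k - 1}}_{q} \leq 2$ for all $k \leq j$, then $\norm{D_{n, k}}_{q} \leq 4K |t_{nk}| + 3 \eta_{k}$ for those $k$, and \eqref{eq:Adapted} yields
\begin{equation}
\label{eq:Tail}
\norm{M_{n, j} - M_{n, i - 1}}_{q} \leq 4K \norm{(t_{nk})_{k \geq i}}_{\ell^{q}} + 4 \sum_{k \geq i} \eta_{k} , \qquad 1 \leq i \leq j .
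\end{equation}
For $i = 1$ the right-hand side is at most $1/2 + 4\delta \leq 1$. By induction, $\norm{M_{n, j}}_{q} \leq 2$ and \eqref{eq:Tail} hold for all $n \geq 0$ and all $j$. Applying \eqref{eq:Tail} with $i = j_{n}$ to both $M_{n, j}$ and $M_{0, j}$, and using \eqref{eq:eta}, we find
\begin{equation}
\label{eq:First}
\norm{M_{n, j} - M_{0, j}}_{q} \leq 4K \varepsilon_{n} + 8 \varepsilon_{n}^{2} \leq 5K \varepsilon_{n} , \qquad n \geq 1 , \ j \geq 0 .
\end{equation}

\emph{Step 3: second order estimates.} Fix $n \geq 1$ and put $F_{j} = D_{n, j} - D_{0, j} - t_{nj} w_{j}$. Then $F_{j} = 0$ for $j < j_{n}$, and
\begin{multline*}
F_{j} = t_{nj} (M_{n, j - 1} - M_{0, j - 1}) (V_{j} \circ \pi_{j}) \\
+ M_{n, j - 1} (Q_{j, t_{nj}} \circ \pi_{j}) - M_{0, j - 1} (Q_{j, 0} \circ \pi_{j}) .
\end{multline*}
Hence $(F_{j})$ is $3$-adapted. By \eqref{eq:First} and Proposition \ref{p:Block},
\[ \norm{F_{j}}_{q} \leq |t_{nj}| (5 K^{2} \varepsilon_{n} + \eta_{j}) + (2K t_{nj}^{2} + 3 \eta_{j}) + 3 \eta_{j} \leq 7 K^{2} \varepsilon_{n} |t_{nj}| + 7 \eta_{j} . \]
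Summing from $j_{n}$ onwards by means of \eqref{eq:Adapted} and \eqref{eq:eta}, we arrive at
\begin{equation}
\label{eq:Second}
\Big\| M_{n, j} - M_{0, j} - \varepsilon_{n} \sum_{i \leq j} \phi_{n}(i) w_{i} \Big\|_{q} \leq 17 K^{2} \varepsilon_{n}^{2} .
\end{equation}

\emph{Step 4: the measures.} Each $h \in H$ lies in at most one $\Lambda_{j}$, so $\sum_{j} |\widehat{D}_{n, j}(h)| < \infty$. The non-negative functions $M_{n, j}$ therefore converge coefficientwise as $j \to \infty$. By \eqref{eq:Mass}, they converge weak$^{*}$ to a positive measure $\mu_{n}$ of mass $c_{n} \in [1 - \delta, 1 + \delta]$, and $\norm{\mu_{n}}_{q} \leq 2$. For every $j$ we have
\[ \supp \mu_{n} \subseteq \pi_{j}^{-1}(\supp \rho_{j, t_{nj}}) , \qquad \text{and hence} \qquad E \subseteq \bigcup_{t \in \mathcal{T}_{j}} \pi_{j}^{-1}(\supp \rho_{j, t}) , \]
the last union being finite. Now $(ii)$ and $(iii)$ follow from Proposition \ref{p:Block}$(iii)$.

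\emph{Step 5: an approximate left inverse.} We have $\norm{u_{j}}_{p} \leq K + 2 \eta_{j} \leq 2K$ and $\norm{w_{j}}_{q} \leq 3K$. By \eqref{eq:Adapted} and duality,
\[ Ja = \sum_{j} a_{j} u_{j} \qquad \text{and} \qquad P_{0} F = (\ev{F}{w_{j}})_{j} \]
define operators $J : \ell^{p} \to A^{p}(\Gamma)$ and $P_{0} : A^{p}(\Gamma) \to \ell^{p}$ with $\norm{J} \leq 3K$ and $\norm{P_{0}} \leq 4K$.

Define $J'$ and $P'$ in the same way, after deleting the Fourier coefficients of $u_{j}$ and $w_{j}$ outside $\Lambda_{j}$. Then $\norm{J - J'} \leq 2\delta$, $\norm{P_{0} - P'} \leq \delta$, and $\norm{J'} \leq 2K$. Thus $P_{0} J$ is within $10 K \delta$ of the diagonal operator $P' J'$. The diagonal entries of $P_{0} J$ are
\[ \ev{u_{j}}{w_{j}} = \E \big[ M_{0, j - 1} \cdot ((U_{j} V_{j}) \circ \pi_{j}) \big] . \]
They differ from $\E M_{0, j - 1} \cdot \E(U_{j} V_{j})$ by at most $\eta_{j}$, and hence from $1$ by at most $4 \delta$. It follows that
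\begin{equation}
\label{eq:AlmostInverse}
\norm{P_{0} J - \id} \leq 24 K \delta .
\end{equation}

\emph{Step 6: the correction.} Put $\lambda_{n} = (\mu_{n} - \mu_{0}) / \varepsilon_{n}$. Letting $j \to \infty$ coefficientwise in \eqref{eq:Second} gives $\norm{\lambda_{n} - P_{0}^{*} \phi_{n}}_{q} \leq 17 K^{2} \varepsilon_{n}$. Therefore
\[ P_{1} F = P_{0} F + \sum_{n \geq 1} \ev{F}{\lambda_{n} - P_{0}^{*} \phi_{n}} z_{n} \]
satisfies $\norm{P_{1} - P_{0}} \leq 17 K^{2} \delta$, and $P_{1}^{*} \phi_{n} = \lambda_{n}$ by biorthogonality. Let $W = P_{1} J$. By \eqref{eq:AlmostInverse}, $\norm{W - \id} \leq 75 K^{3} \delta < 1$. We set $P = W^{-1} P_{1}$, so that $PJ = \id$. By $(ii)$ we have $W^{*} \phi_{n} = J^{*} \lambda_{n} = c_{n} \phi_{n}$. Hence $P^{*} \phi_{n} = \lambda_{n} / c_{n}$, which proves $(i)$.

Finally, assume the hypotheses of $(iv)$. Then \eqref{eq:Tail} shows that $M_{n, j} \to \mu_{n}$ in the norm of $A^{\infty}(\Gamma)$, so $\mu_{n} \in A^{\infty}_{0}(\Gamma)$. Since $P_{0}^{*} e_{j} = w_{j}$, the operator $P_{0}^{*}$ maps $c_{0}$ into $A^{\infty}_{0}(\Gamma)$, and then so does $P_{1}^{*}$. For every $h$ we have $\widehat{u}_{j}(h) \to 0$ as $j \to \infty$, so $J^{*}$ maps $A^{\infty}_{0}(\Gamma)$ into $c_{0}$. Consequently $W^{*} = J^{*} P_{1}^{*}$ preserves $c_{0}$. By the Neumann series, so does its inverse, and $P^{*} = P_{1}^{*} (W^{*})^{-1}$ maps $c_{0}$ into $A^{\infty}_{0}(\Gamma)$.
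\end{proof}

\section{The universality theorems}
\label{sec:Universality}

In this section we prove Theorems \ref{t:Main} and \ref{t:AE}. We first treat discrete groups and then pass to the general case by the structure theorem.

\subsection{Discrete groups}
\label{ss:Discrete}

Let $\Gamma$ be an infinite compact abelian group. For exponents below $2$, the generator is a function that vanishes on the set $E$.

\begin{proposition}
\label{p:Small}
Let $X$ be a closed subspace of $\ell^{p}$. Then, $(\ell^{p}, X) \prec (A^{p}(\Gamma), [f])$ for some $f \in A(\Gamma)$. If $p = 1$, there is moreover a compact set $E \neq \Gamma$ such that $(\ell^{1}, X) \prec (A(\Gamma), I)$ for every closed ideal $I$ with zero set $E$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:Reduction}, we may assume that $X$ has infinite dimension and codimension and is the closed span of finitely supported real vectors $b_{k}$, $k \geq 1$. Then $X$ is the common kernel of countably many real functionals. Lemma \ref{l:Admissible} gives an admissible system with $X = \bigcap_{n} \ker \phi_{n}$, to which we apply Proposition \ref{p:Retraction}.

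If $F \in I(E)$, then $\ev{F}{\mu_{n}} = 0$ for all $n \geq 0$. By $(i)$, all $\phi_{n}$ vanish at $PF$, so that
\begin{equation}
\label{eq:PIE}
P(I(E)) \subseteq X .
\end{equation}
The function $F_{k} = J b_{k}$ is a finite linear combination of the $u_{j}$. By $(ii)$, its value on $\supp \mu_{n}$ is $\sum_{j} b_{k}(j) t_{nj} = 0$. It therefore vanishes on $E$ and, by $(iii)$, on a neighborhood of $E$. Choose $g_{k} \in I(E)$ with $g_{k} = 1$ on $\supp F_{k}$, and put
\[ f = \sum_{k \geq 1} \frac{|g_{k}|^{2}}{2^{k} (1 + \norm{g_{k}}_{1})^{2}} \in I(E) . \]
As $f$ has no zeros on $\supp F_{k}$, Wiener's lemma gives $F_{k} \in [f]$. Hence $J(X) \subseteq [f]$. On the other hand, $P([f]) \subseteq X$ by \eqref{eq:PIE} and the continuity of $P$.

If $p = 1$ and $I$ is a closed ideal with zero set $E$, then $I$ contains every $F_{k}$ and is contained in $I(E)$. The same operators therefore work for $I$. Lastly, $E \neq \Gamma$ because some $F_{k}$ is non-zero.
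\end{proof}

For exponents above $2$, we use the adjoint operators, and the generator is a measure carried by $E$.

\begin{proposition}
\label{p:Large}
If $q < \infty$ and $X$ is a closed subspace of $\ell^{q}$, then $(\ell^{q}, X) \prec (A^{q}(\Gamma), [\mu])$ for some $\mu \in A^{q}(\Gamma)$. The same holds with $c_{0}$ and $A^{\infty}_{0}(\Gamma)$ in place of $\ell^{q}$ and $A^{q}(\Gamma)$.
\end{proposition}

\begin{proof}
In the case of $c_{0}$ we take $p = 1$. By Lemmas \ref{l:Reduction} and \ref{l:Admissible}, we may assume that $X$ is the closed span of the functionals $\phi_{n}$ of an admissible system. Apply Proposition \ref{p:Retraction} and put
\[ \mu = \sum_{n \geq 0} 2^{-n} \mu_{n} . \]
We have $J^{*} P^{*} = \id$. In the case of $c_{0}$, property $(iv)$ shows that $\mu \in A^{\infty}_{0}(\Gamma)$ and that $P^{*}$ and $J^{*}$ act between $c_{0}$ and $A^{\infty}_{0}(\Gamma)$. It thus suffices to prove that $J^{*}([\mu]) \subseteq X$ and $P^{*}(X) \subseteq [\mu]$.

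For a character $\chi$ of $\Gamma$, property $(ii)$ gives
\[ J^{*}(\chi \mu) = \sum_{n \geq 1} 2^{-n} \varepsilon_{n} \Big( \int \chi \, d\mu_{n} \Big) \phi_{n} \in X , \]
which is the first inclusion.

For the second, fix $n \geq 0$. Let $L_{j}$ be a polynomial that equals $1$ at $t_{nj}$ and vanishes at the other points of the finite set $\{ t_{kj} : k \geq 0 \}$. By $(ii)$,
\[ \Big( \prod_{j \leq d} L_{j}(u_{j}) \Big) \mu = \sum_{k \, : \, t_{kj} = t_{nj} \text{ for all } j \leq d} 2^{-k} \mu_{k} . \]
The left-hand side belongs to $[\mu]$. The sequences $(t_{kj})_{j}$, $k \geq 0$, are pairwise distinct, since the $\phi_{k}$ are linearly independent. The right-hand side therefore converges in norm to $2^{-n} \mu_{n}$ as $d \to \infty$. Thus every $\mu_{n}$ belongs to $[\mu]$, and so does every $P^{*} \phi_{n}$ by $(i)$.
\end{proof}

\subsection{General groups}

Every LCA group has the form $\R^{d} \times G_{0}$, where $d \geq 0$ and $G_{0}$ has a compact open subgroup \cite[Theorem 24.30]{HR}. From here on, $p$ is no longer assumed to be less than $2$, and $T_{x}$ denotes translation by $x$.

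\begin{proof}[Proof of Theorem \ref{t:Main}]
For infinite discrete groups, the theorem is contained in Propositions \ref{p:Small} and \ref{p:Large}. In general, we will find an infinite discrete abelian group $H$ and bounded operators $\Sigma : \ell^{p}(H) \to L^{p}(G)$ and $\Pi : L^{p}(G) \to \ell^{p}(H)$ such that:
\begin{itemize}
\item[(1)] $\Pi \Sigma = \id$;
\item[(2)] for each $h \in H$ there is $x \in G$ with $\Sigma T_{h} = T_{x} \Sigma$;
\item[(3)] for each $x \in G$, the operator $\Pi T_{x} \Sigma$ is a finite linear combination of translations.
\end{itemize}
For any $a \in \ell^{p}(H)$, (2) gives $\Sigma([a]) \subseteq [\Sigma a]$, and (3) gives $\Pi([\Sigma a]) \subseteq [a]$. Hence $(\ell^{p}(H), [a]) \prec (L^{p}(G), [\Sigma a])$, and the theorem follows by transitivity.

If $d = 0$, let $H$ be the quotient of $G$ by a compact open subgroup. It is infinite because $G$ is not compact. We let $\Sigma$ be composition with the quotient map and $\Pi$ be averaging over the cosets.

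If $d \geq 1$, then $G$ contains a discrete subgroup $H \cong \Z$. Take a real compactly supported continuous function $\psi$ on $G$ with $\int \psi^{2} = 1$ whose translates by $H$ have pairwise disjoint supports, and put
\[ \Sigma a = \sum_{h \in H} a(h) T_{h} \psi , \qquad \Pi f(h) = \int_{G} f \cdot T_{h} \psi . \]
These operators are bounded, satisfy (1), and commute with translations by $H$. The operator $\Pi T_{x} \Sigma$ is convolution with the finitely supported function $\Pi T_{x} \psi$, which gives (3).

In both cases the same formulas define bounded operators between $c_{0}(H)$ and $C_{0}(G)$, so the argument also applies to these spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:AE}]
Write $Z \cong \ell^{1} / X$. If $\Gamma$ is compact, we apply Proposition \ref{p:Small} with $I = I(E)$ and pass to the quotients.

For $\Gamma = \T$, the resulting set $E$ is a proper closed subset, so it lifts to a compact subset $E'$ of an interval in $\R$ that is shorter than one period. The algebras $A(\T)$ and $A(\R)$ have the same restrictions to such an interval \cite[Section 2.7]{Rudin}. By the closed graph theorem, $A(E) \cong A(E')$, which settles the case $\Gamma = \R$.

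An arbitrary non-discrete $\Gamma$ has a closed subgroup $\Gamma_{1}$ that is either infinite and compact or isomorphic to $\R$. Restriction maps $A(\Gamma)$ onto $A(\Gamma_{1})$ \cite[Section 2.7]{Rudin}. For compact $E \subseteq \Gamma_{1}$, the two groups therefore define isomorphic algebras $A(E)$.
\end{proof}

\section{The approximation property}
\label{sec:AP}

We conclude with three applications. Recall that a Banach space has the AP if its identity can be approximated by finite rank operators, uniformly on compact sets. The AP passes to complemented subspaces and is implied by the existence of a Schauder basis. Enflo \cite{Enflo} found a separable space without it. Each of the spaces $c_{0}$ and $\ell^{p}$, $1 \leq p < \infty$, $p \neq 2$, has a closed subspace without the AP. For $c_{0}$ and $p > 2$ this is due to Davie \cite{Davie} and Figiel, see \cite[Section 2.d]{LT}, and for $p < 2$ to Szankowski \cite{Sz}.

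\begin{corollary}
\label{c:AP}
Let $G$ be an LCA group and let $1 \leq p < \infty$. Then, the following statements are equivalent:
\begin{itemize}
\item[$(i)$] $G$ is compact or $p = 2$;
\item[$(ii)$] every closed translation invariant subspace of $L^{p}(G)$ has the AP;
\item[$(iii)$] $[f]$ has the AP for every $f \in L^{p}(G)$;
\item[$(iv)$] $L^{p}(G) / [f]$ has the AP for every $f \in L^{p}(G)$.
\end{itemize}
Similarly, all closed translation invariant subspaces of $C_{0}(G)$ have the AP if and only if $G$ is compact.
\end{corollary}

\begin{proof}
Hilbert spaces have the AP. If $G$ is compact, $L^{1}(G)$ has a bounded approximate identity of trigonometric polynomials. Convolution with its members gives a bounded net of finite rank operators that converges strongly to the identity, on each closed invariant subspace of $L^{p}(G)$ or $C(G)$ and on the corresponding quotient. Thus $(i)$ implies the other statements. Clearly, $(ii)$ implies $(iii)$.

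Suppose that $(i)$ fails. Theorem \ref{t:Main}, applied to a subspace $X$ without the AP, shows that $(iii)$ fails, and likewise for $C_{0}(G)$. To see that $(iv)$ fails, it suffices to find a quotient of $\ell^{p}$ without the AP. For $p = 1$, every separable Banach space is such a quotient. For $p > 1$, take the dual of a subspace of $\ell^{p / (p - 1)}$ without the AP, and recall that a space has the AP whenever its dual does \cite[Section 1.e]{LT}.
\end{proof}

In particular, some principal closed ideal of $L^{1}(\R)$ fails the AP and has no Schauder basis. Zhang \cite{Zhang} showed that a closed subspace of a space with the AP inherits this property exactly when it is approximately complemented. Hence $L^{1}(G)$ has a closed ideal that is not approximately complemented whenever the LCA group $G$ is not compact.

Our second application concerns the quotient algebras.

\begin{corollary}
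\label{c:Amenable}
Every separable Banach space is isomorphic to a complemented subspace of a separable unital commutative semisimple amenable Banach algebra. In particular, there are such algebras without the AP.
\end{corollary}

\begin{proof}
For non-empty compact $E \subseteq \T$, the algebra $A(E)$ is a unital algebra of functions on $E$, and hence semisimple. It is a quotient of the amenable algebra $\ell^{1}(\Z)$, so it is amenable \cite{Johnson}. Now apply Theorem \ref{t:AE}.
\end{proof}

Lastly, we consider translation invariant Banach spaces of tempered distributions, as studied in \cite{DPV}. If such a space is also invariant under modulations, with polynomial bounds, its identity can be approximated by finite rank operators; see Feichtinger and Gumber \cite{FG}. Invariance under translations alone does not suffice.

\begin{corollary}
\label{c:TIB}
Let $Z$ be a separable Banach space. There is a Banach space $B$, with continuous dense inclusions $\mathcal{S}(\R) \hookrightarrow B \hookrightarrow \mathcal{S}'(\R)$, on which translations act isometrically and which contains a complemented copy of $Z$.
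\end{corollary}

\begin{proof}
Take $E \subset \R$ from Theorem \ref{t:AE}. Let $B$ consist of all $f \in \mathcal{S}'(\R)$ with $\widehat{f} \in C_{0}(\R)$ and $\widehat{f}|_{E} \in A(E)$, normed by
\[ \norm{f}_{B} = \sup_{\R} |\widehat{f}| + \norm{\widehat{f}|_{E}}_{A(E)} . \]
This is a Banach space, translations are isometries on it, and both inclusions are continuous. Linear interpolation across the gaps of $E$, followed by a fixed cut-off, gives a bounded extension operator $C(E) \to C_{0}(\R)$. It provides a bounded right inverse of the map $B \to A(E)$, $f \mapsto \widehat{f}|_{E}$. Hence $A(E)$, and with it $Z$, is isomorphic to a complemented subspace of $B$.

It remains to see that $\mathcal{S}(\R)$ is dense in $B$. Its image is dense in $A(E)$. Its closure also contains the kernel of the surjection $B \to A(E)$, because every function in $C_{0}(\R)$ that vanishes on $E$ is a uniform limit of smooth functions with compact support in $\R \setminus E$. These two facts give the density.
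\end{proof}

\begin{thebibliography}{99}

\bibitem{Atzmon} A.~Atzmon, \emph{Nonfinitely generated closed ideals in group algebras}, J. Funct. Anal. \textbf{11} (1972), 231--249.

\bibitem{CPV} F.~Cabello S\'{a}nchez, D.~P\'{e}rez-Garc\'{i}a, I.~Villanueva, \emph{Unexpected subspaces of tensor products}, J. London Math. Soc. (2) \textbf{74} (2006), 512--526.

\bibitem{Davie} A.~M.~Davie, \emph{The approximation problem for Banach spaces}, Bull. London Math. Soc. \textbf{5} (1973), 261--266.

\bibitem{DPV} P.~Dimovski, S.~Pilipovi\'{c}, J.~Vindas, \emph{New distribution spaces associated to translation-invariant Banach spaces}, Monatsh. Math. \textbf{177} (2015), 495--515.

\bibitem{Enflo} P.~Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. \textbf{130} (1973), 309--317.

\bibitem{FG} H.~G.~Feichtinger, A.~Gumber, \emph{Completeness of sets of shifts in invariant Banach spaces of tempered distributions via Tauberian conditions}, arXiv:2012.11127.

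\bibitem{HMVZ} P.~H\'{a}jek, V.~Montesinos Santaluc\'{i}a, J.~Vanderwerff, V.~Zizler, \emph{Biorthogonal systems in Banach spaces}, Springer, New York, 2008.

\bibitem{HR} E.~Hewitt, K.~A.~Ross, \emph{Abstract harmonic analysis. Vol. I}, Springer, Berlin, 1963.

\bibitem{Johnson} B.~E.~Johnson, \emph{Cohomology in Banach algebras}, Mem. Amer. Math. Soc. \textbf{127} (1972).

\bibitem{LO} N.~Lev, A.~Olevskii, \emph{Wiener's `closure of translates' problem and Piatetski-Shapiro's uniqueness phenomenon}, Ann. of Math. (2) \textbf{174} (2011), 519--541.

\bibitem{LT} J.~Lindenstrauss, L.~Tzafriri, \emph{Classical Banach spaces I. Sequence spaces}, Springer, Berlin, 1977.

\bibitem{LW} R.~J.~Loy, G.~A.~Willis, \emph{The approximation property and nilpotent ideals in amenable Banach algebras}, Bull. Austral. Math. Soc. \textbf{49} (1994), 341--346.

\bibitem{Malliavin} P.~Malliavin, \emph{Impossibilit\'{e} de la synth\`{e}se spectrale sur les groupes ab\'{e}liens non compacts}, Publ. Math. Inst. Hautes \'{E}tudes Sci. \textbf{2} (1959), 61--68.

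\bibitem{Milne} H.~Milne, \emph{Banach space properties of uniform algebras}, Bull. London Math. Soc. \textbf{4} (1972), 323--326.

\bibitem{OSSZ} E.~Odell, B.~Sari, Th.~Schlumprecht, B.~Zheng, \emph{Systems formed by translates of one element in $L_{p}(\R)$}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6505--6529.

\bibitem{Rudin} W.~Rudin, \emph{Fourier analysis on groups}, Interscience, New York, 1962.

\bibitem{Runde} V.~Runde, \emph{Lectures on amenability}, Lecture Notes in Math. 1774, Springer, Berlin, 2002.

\bibitem{Schwartz} L.~Schwartz, \emph{Sur une propri\'{e}t\'{e} de synth\`{e}se spectrale dans les groupes non compacts}, C. R. Acad. Sci. Paris \textbf{227} (1948), 424--426.

\bibitem{Sz} A.~Szankowski, \emph{Subspaces without the approximation property}, Israel J. Math. \textbf{30} (1978), 123--129.

\bibitem{SzBH} A.~Szankowski, \emph{$B(H)$ does not have the approximation property}, Acta Math. \textbf{147} (1981), 89--108.

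\bibitem{Varopoulos} N.~Th.~Varopoulos, \emph{Tensor algebras and harmonic analysis}, Acta Math. \textbf{119} (1967), 51--112.

\bibitem{Zhang} Y.~Zhang, \emph{Approximate complementation and its applications in studying ideals of Banach algebras}, Math. Scand. \textbf{92} (2003), 301--308.

\bibitem{Hinfty} \emph{A cohomological obstruction to the approximation property in $H^{\infty}(\mathbb{D})$}, preprint (2026), arXiv:2612.20622.

\bibitem{SL3} \emph{The reduced group $C^{*}$-algebra of $\mathrm{SL}_{3}(\Z)$ does not have the approximation property}, preprint (2026), arXiv:2612.26699.

\end{thebibliography}

\end{document}
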